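# Sharp counterfactual bounds with any number of hidden confounders: linear programs or no closed form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sharp bounds on counterfactual probabilities are often derived by dividing a population into response types and solving a linear program for their proportions. With several independent hidden confounders the natural program is polynomial, and existing criteria for linearity allow at most two hidden variables in each confounded component. We give a criterion for arbitrary causal diagrams. Each component has a subset, which we call its core, that can be found by a graph search. If every core lies under a single hidden variable, then for all finite state spaces and all positive compatible data, every counterfactual query has sharp bounds given by a linear program. These bounds are piecewise rational in the observed probabilities. In every other diagram, there are state spaces and positive data for which no linear program, in any parametrization, gives the sharp bounds of all queries. There is also a query whose sharp bound at a rational distribution cannot be expressed by radicals.

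## 1 Introduction

Many causal quantities are not determined by the distribution of the data. Examples include treatment effects under noncompliance, the fraction of patients harmed by a treatment, and the sizes of principal strata (Frangakis and Rubin, 2002). For such quantities one can report sharp bounds, the smallest and largest values that agree with the data and the assumptions.

Balke and Pearl (1994, 1997) obtained sharp bounds in the instrumental variable model by classifying units according to their responses under all interventions. The proportions of these response types are linearly constrained by the data, so the bounds solve a linear program and can be written as explicit formulas. Sachs et al. (2023) extended the method to a larger class of problems.

Subject-matter knowledge often points to several independent hidden variables, each affecting only some of the measurements. Their independence imposes polynomial constraints on the response types. Sharp bounds can still be approached numerically (Zhang et al., 2022; Duarte et al., 2024), but it is unclear when the nonlinearity is essential and when another parametrization would remove it.

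Bellot (2026) recently characterized when a particular reduced program is linear and exact. His theorem covers diagrams with at most two hidden variables in each confounded component, and explicitly leaves out components with three or more. Moreover, the failure of one program does not exclude other linear programs, or formulas found by other means.

We determine exactly which diagrams admit linear programming bounds for all counterfactual queries. There is no restriction on the number of hidden variables or on the parametrization. When our graphical condition holds, we construct the program explicitly. When it fails, we encode an arbitrary problem about two independent finite random variables in the bounding problem. This rules out linear programs, and also formulas built from arithmetic operations, roots, minima and maxima.

Section 2 introduces three examples, and Section 3 gives the framework and the criterion. Section 4 states the results. Sections 5 and 6 treat computation and return to the examples. Section 7 discusses the scope of the results. The proofs are in the Appendix.

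## 2 Motivating examples

Table 1 lists three diagrams with a treatment $A$. Each hidden variable is represented by the set of observed variables that it affects. Distinct hidden variables are independent.

**Table 1.** Three causal diagrams.

| Diagram | Directed edges | Hidden variables |
|---|---|---|
| (a) Three instruments | $Z_i\to A$ for $i=1,2,3$; $A\to Y$ | $\{Z_1,Z_2,A\}$, $\{Z_1,Z_3,A\}$, $\{Z_2,Z_3,A\}$, $\{A,Y\}$ |
| (b) Two outcomes | $A\to Y_1$; $A\to Y_2$ | $\{A,Y_1\}$, $\{A,Y_2\}$ |
| (c) Covariate chain | $A\to Y$ | $\{Z_1,Z_2\}$, $\{Z_2,A\}$, $\{A,Y\}$ |

Diagram (a) has the most hidden variables, but it is the only one whose sharp bounds are always given by a linear program. In both (a) and (c), a single hidden variable affects all variables that have an observed parent. Hence neither this property nor the number of hidden variables decides the question.

## 3 Setup and causal queries

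### 3.1 Notations

A *causal diagram* consists of a directed acyclic graph on a finite set $\mathcal V$ and a family $\mathcal H$ of nonempty subsets of $\mathcal V$, called *hyperedges*. We assume that the hyperedges cover $\mathcal V$ and that none is contained in another. This loses no generality: an unconfounded vertex receives a singleton, and private noise or a hidden variable on a smaller set can be stored in a hidden variable on a larger set.

Write $\mathrm{pa}(v)$ for the parents of $v$, and $\mathcal H(v)$ for the set of hyperedges containing $v$. Two vertices are *adjacent* if they share a hyperedge. The connected components for this relation are the confounded components, or *districts*.

Each vertex has a finite state space $\mathcal X_v$ with at least two elements. A *response type* of $v$ is a function $r_v:\mathcal X_{\mathrm{pa}(v)}\to\mathcal X_v$. If $v$ has no parents, this is simply a value. A *model* consists of independent random elements $(U_h)_{h\in\mathcal H}$ and random response types $R=(R_v)_{v\in\mathcal V}$, where $R_v$ is a measurable function of $(U_h)_{h\in\mathcal H(v)}$. The observed vector $V$ is defined recursively by $V_v=R_v(V_{\mathrm{pa}(v)})$.

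Let $\mathcal Q$ be the set of laws of $R$ over all models. A distribution $P$ is *compatible* if it is the law of $V$ in some model, and *positive* if all its cells are positive. The *identified set* $\mathcal Q(P)$ consists of the laws in $\mathcal Q$ that induce $P$. For a district $D$, let $\mathcal Q_D(P)$ be the set of their $R_D$-marginals.

Every counterfactual event is a set of values of $R$. We therefore define a *query* to be a linear function
$$
\theta(q)=\sum_r\theta_r\,q(r),\qquad \theta_r\in\mathbb Q .
$$
Its sharp upper bound is
$$
\mathcal U_\theta(P)=\max\{\theta(q):q\in\mathcal Q(P)\}.
$$
The maximum exists by Lemma A1. Lower bounds are obtained from $-\theta$.

### 3.2 Existing approaches

When a district is a single hyperedge, the law of its response types is restricted only by linear equations determined by the data. This underlies the programs of Balke and Pearl (1997) and Sachs et al. (2023), the credal networks of Zaffalon et al. (2020), and the derivation of observable constraints by Sachs et al. (2026).

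Bellot (2026) calls a district *covered* if it has one hyperedge, or has two hyperedges of which one contains all its vertices that have a parent. For diagrams with at most two hyperedges per district, his theorem combines covering with two further conditions. One concerns the objective function, and the other ensures that the program detects incompatible data. Our concern is the identified set at compatible data, which is the part governed by covering.

We use a notion of linearity that does not refer to a particular program. Suppose that some polyhedron, depending on $P$ in any way, has a linear image on which the maximum of every query $\theta$ is $\mathcal U_\theta(P)$. That image and the convex hull $\operatorname{conv}\mathcal Q(P)$ have the same support function, so they coincide. Thus one system of linear constraints serves all queries if and only if $\operatorname{conv}\mathcal Q(P)$ is a polytope.

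### 3.3 Newly proposed criterion

For vertices $a$ and $s$, write
$$
a\rightsquigarrow s\quad\text{if}\quad \mathcal H(a)\cap\mathcal H(s)\neq\emptyset\ \text{ and }\ \mathcal H(s)\not\subseteq\mathcal H(a).
$$
In words, $a$ has access to some, but not all, of the hidden causes of $s$.

The *core* of a district $D$ is the smallest set $C\subseteq D$ with the following two properties:

- $C$ contains every vertex of $D$ that has a parent;
- if $a\in C$ and $a\rightsquigarrow s$, then $s\in C$.

**Condition 1 (core condition).** *The core of the district is contained in one hyperedge.*

An empty core satisfies the condition. Since the core is a reachable set in a directed graph, the condition can be checked in time polynomial in the size of the diagram.

### 3.4 Comparison between the criteria

A vertex that lies in only one hyperedge is never the target of $\rightsquigarrow$. In a district with two hyperedges, every vertex outside one of them is of this kind. The core therefore lies in a given hyperedge exactly when all vertices with parents do. For districts with at most two hyperedges, Condition 1 is thus Bellot's covering condition.

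With three or more hyperedges, the closure step matters. It can add a vertex that has no parents, and whose response type is therefore observed. Such a vertex can carry unidentified information through its dependence on the counterfactuals of other vertices.

## 4 Characterization of the sharp bounds

### 4.1 Bounds under the core condition

Fix a topological order. For a positive $P$ and a district $D$, define the c-factor of Tian and Pearl (2002),
$$
P_D(x)=\prod_{v\in D}P(x_v\mid x_{<v}).
$$

Let $C$ be the core of $D$, and let $S=D\setminus C$. The *blocks* are the connected components of $S$ under adjacency. For $a\in C$, let $S(a)$ be the union of the blocks that contain a vertex adjacent to $a$.

An *extended type* is a tuple $e=(e_a)_{a\in C}$ in which $e_a$ assigns a response type of $a$ to each value in $\mathcal X_{S(a)}$. For $s\in\mathcal X_S$, write $e(s)=(e_a(s_{S(a)}))_{a\in C}$. A probability vector $\pi$ on extended types defines a law for $R_D=(R_S,R_C)$ by
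$$
q_\pi(s,r_C)=P(V_S=s)\sum_e\pi(e)\,\mathbf 1\{e(s)=r_C\}. \tag{1}
$$
Let $\Pi_D(P)$ be the polytope of probability vectors $\pi$ such that, for all $x\in\mathcal X_{\mathcal V}$,
$$
\sum_e\pi(e)\prod_{a\in C}\mathbf 1\big\{e_a(x_{S(a)})(x_{\mathrm{pa}(a)})=x_a\big\}=\frac{P_D(x)}{P(V_S=x_S)}. \tag{2}
$$

**Proposition 1.** *If $D$ satisfies the core condition, then for all state spaces and every positive compatible $P$,*
$$
\mathcal Q_D(P)=\{q_\pi:\pi\in\Pi_D(P)\}.
$$
*In particular, $\mathcal Q_D(P)$ is a polytope.*

Each block acts as an observed instrument for the core, however complicated its own hidden structure may be. Related replacements of hidden variables by observed inputs appear in Fritz (2012), Evans (2016) and the root-block construction of Bellot (2026). The proof is in Appendix B.

### 4.2 Bounds without the core condition

A number is *expressible by radicals* if it lies in a finite Galois extension of $\mathbb Q$ with solvable Galois group. This includes every number obtained from rationals by finitely many arithmetic operations, roots, minima and maxima.

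**Proposition 2.** *Suppose that $D$ violates the core condition.*

*(a) There are state spaces and a positive, rational, compatible $P$ for which $\operatorname{conv}\mathcal Q_D(P)$ is not a polytope.*

*(b) There are state spaces, a positive, rational, compatible $P$, and a query $\theta$ involving only $R_D$, for which $\mathcal U_\theta(P)$ is not expressible by radicals.*

The proof, in Appendices C and D, places a secret random variable at each of two hyperedges. The data reveal only the law of a chosen function of the two secrets. A query can recover the secrets along paths of the relation $\rightsquigarrow$, and it can also force them to be independent. Choosing their product gives a curved boundary. Choosing their sum turns the bounding problem into the factorization of a polynomial.

Together, the two propositions give our main result.

**Proposition 3.** *For any causal diagram, the following are equivalent. Statements (ii)–(iv) are required for all finite state spaces.*

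*(i) Every district satisfies the core condition.*

*(ii) For every positive compatible $P$, the set $\operatorname{conv}\mathcal Q(P)$ is a polytope.*

*(iii) For every query $\theta$, there are finitely many rational functions over $\mathbb Q$, defined at all positive distributions, such that at each positive compatible $P$ the bound $\mathcal U_\theta(P)$ equals one of them.*

*(iv) For every query $\theta$ and every positive, rational, compatible $P$, the bound $\mathcal U_\theta(P)$ is expressible by radicals.*

In particular, if one bound in a diagram is irrational at positive rational data, then some bound in that diagram cannot be written with radicals at all.

## 5 Computation

If a query involves a single district that satisfies the core condition, its sharp bounds are the minimum and maximum of $\theta(q_\pi)$ over $\Pi_D(P)$. No condition on the other districts is needed. The matrix in (2) has entries zero and one and does not depend on $P$.

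If all districts satisfy the condition, a general query is multilinear in the vectors $\pi\in\Pi_D(P)$. Its bounds are found by evaluating it at all combinations of vertices of these polytopes. As with ordinary response types, the programs can be very large, and we make no claim of polynomial running time.

Proposition 1 describes $\mathcal Q_D(P)$ itself, not only its convex hull. Assumptions that are linear in the law of $R_D$ can therefore be added to (2) without losing sharpness. This includes monotonicity assumptions, which give certain response types probability zero.

## 6 Application to the motivating examples

In diagram (a), the vertices with parents are $A$ and $Y$. The vertex $A$ lies in every hyperedge, and $Y$ is adjacent only to $A$. The core is therefore $\{A,Y\}$, which is a hyperedge. The only block is $Z=(Z_1,Z_2,Z_3)$, and (2) becomes
$$
\sum_e\pi(e)\,\mathbf 1\{e_A(z)(z)=a,\ e_Y(a)=y\}=P(a,y\mid z).
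$$
For queries about the potential outcomes of $Y$, this is the Balke–Pearl program with the vector instrument $Z$. Formula (1) also covers queries involving counterfactual treatments and the instruments.

In diagram (b), the core contains $Y_1$ and $Y_2$, which share no hyperedge. This diagram is known to have nonlinear constraints (Lauand et al., 2023), and here the failure can be seen with binary variables. Let $P$ be uniform, write $Y_i(a)=R_{Y_i}(a)$, and put $p_i=\Pr\{Y_i(1)=1\}$. The two response types are independent, so
$$
p_1p_2\ \ge\ P(A=1,Y_1=1,Y_2=1)=\tfrac18,
\qquad\text{and hence}\qquad p_1+p_2\ge\tfrac1{\sqrt2}.
$$

To attain this bound, let the four potential outcomes be independent, with $p_1=p_2=8^{-1/2}$ and with $Y_1(0),Y_2(0)$ fair. Each value $y$ of $(Y_1(1),Y_2(1))$ then has probability $w_y\ge1/8$. Given the potential outcomes, set $A=1$ with probability $1/(8w_y)$. The observed law is uniform, so the sharp lower bound is $1/\sqrt2$. Merging the two hidden variables would give only $1/2$.

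In diagram (c), we have $A\rightsquigarrow Z_2$, because $Z_2$ lies in $\{Z_1,Z_2\}$ and $A$ does not. The core is $\{Z_2,A,Y\}$, which lies in no hyperedge. Proposition 2 applies even though the diagram has only one directed edge.

## 7 Discussion

The core condition separates causal diagrams into two classes. In the first, all sharp bounds are piecewise rational and come from finite linear programs. In the second, neither linear programs nor formulas in radicals suffice.

The characterization concerns all queries and all state spaces of a diagram. The negative result uses cross-world queries and state spaces that grow with the diagram. A diagram that violates the condition can still have simple bounds for a particular query, for instance an identified one. We do not characterize individual queries, the class of purely interventional queries, or the case of binary variables. We also assume that the data are compatible with the diagram, and the program in Proposition 1 does not test the constraints within a block.

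# Appendix

## A Preliminary results

We use three standard facts about semialgebraic sets (Bochnak et al., 1998).

- A set defined by a first-order formula in polynomial inequalities over $\mathbb Q$ is semialgebraic over $\mathbb Q$.
- A bounded semialgebraic function on $(0,1)$ has a limit at $0$.
- In a semialgebraic family of sets, the members that are finite have uniformly bounded size.

The next two lemmas are known. The first is due to Rosset et al. (2018) and Zhang et al. (2022), and the second rests on Tian and Pearl (2002). We include their short proofs.

**Lemma A1.** *Every $q\in\mathcal Q$ arises from a model in which each $U_h$ takes at most $n$ values, where $n$ is the number of possible values of $R$. The set $\mathcal Q$ is compact and semialgebraic over $\mathbb Q$.*

*Proof.* Let $q^u$ be the law of $R$ when $U_h$ is fixed at $u$. By independence, $q=E[q^{U_h}]$. The mean of a bounded random vector lies in the convex hull of its range. By Carathéodory's theorem, $q$ is therefore a mixture of at most $n$ of the laws $q^u$. Replace the law of $U_h$ by this mixing distribution, and repeat for each hyperedge.

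There are now finitely many choices of the functions defining $R$. Hence $\mathcal Q$ is a finite union of images of products of simplices under polynomial maps with integer coefficients. ∎

**Lemma A2.** *Let $P$ be positive and compatible. A model induces $P$ if and only if, for every district $D$ and every $x$,*
$$
\Pr\{R_v(x_{\mathrm{pa}(v)})=x_v\text{ for all }v\in D\}=P_D(x). \tag{A.1}
$$
*Consequently, $\mathcal Q(P)=\{\bigotimes_Dq_D:q_D\in\mathcal Q_D(P)\text{ for all }D\}$.*

*Proof.* Different districts use disjoint sets of hidden variables, so the vectors $R_D$ are independent. Thus, in any model,
$$
\Pr(V_{\le v}=x_{\le v})=\prod_D\Pr\{R_w(x_{\mathrm{pa}(w)})=x_w\text{ for all }w\in D,\ w\le v\}.
$$
Suppose that the model induces $P$. In the ratio defining $P(x_v\mid x_{<v})$, all factors cancel except those of the district containing $v$. Multiplying these ratios over $v\in D$ gives (A.1).

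Conversely, (A.1) gives $\Pr(V=x)=\prod_DP_D(x)=P(x)$. The last assertion follows because the mechanisms of different districts can be chosen separately. ∎

## B Results under the core condition (Proposition 1)

We first show that a vertex of the core has access either to all hidden causes of a block or to none.

**Lemma A3.** *Every hyperedge meets at most one block. Let $a\in C$ and let $B$ be a block. If $B\subseteq S(a)$, then every hyperedge meeting $B$ contains $a$. Otherwise, no hyperedge meeting $B$ contains $a$.*

*Proof.* The first and last assertions follow from the definitions. Suppose that $s\in B$ is adjacent to $a$. Since $s\notin C$, we cannot have $a\rightsquigarrow s$, so $\mathcal H(s)\subseteq\mathcal H(a)$. Every vertex of $B$ adjacent to $s$ is then adjacent to $a$ as well. As $B$ is connected, the inclusion holds for all $s\in B$. ∎

**Proof of Proposition 1.** Vertices in $S$ have no parents, so $R_S=V_S$.

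Let $\pi\in\Pi_D(P)$. Start from any model inducing $P$, and choose a hyperedge $h_0\supseteq C$. Append to $U_{h_0}$ an independent extended type $e$ with law $\pi$. Keep all mechanisms outside $C$, and set
$$
R_a=e_a(V_{S(a)}),\qquad a\in C .
$$
By Lemma A3, $V_{S(a)}$ is a function of hidden variables available to $a$, so this defines a model. Since $e$ is independent of $V_S$, the law of $R_D$ is $q_\pi$. Equation (2) is exactly (A.1) for this law. The other districts are unchanged, so the model induces $P$ by Lemma A2. Hence $q_\pi\in\mathcal Q_D(P)$.

Conversely, take a model inducing $P$, with finite hidden variables $U$. For each block $B$ and each $y\in\mathcal X_B$, draw $\widetilde U^{B,y}$ from the conditional law of $(U_h:h\cap B\neq\emptyset)$ given $V_B=y$. Make these draws independent of each other and of $U$.

For $s\in\mathcal X_S$, form $U^s$ from $U$ by replacing the hidden variables of each block $B$ with $\widetilde U^{B,s_B}$. Different blocks use disjoint sets of hidden variables. Therefore $U^s$ has the conditional law of $U$ given $V_S=s$.

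By Lemma A3, the response type $R_a(U^s)$ depends on $s$ only through $s_{S(a)}$. The rule
$$
e_a(s_{S(a)})=R_a(U^s)
$$
thus defines a random extended type. Let $\pi$ be its law. For each $s$, the vector $e(s)$ has the conditional law of $R_C$ given $V_S=s$, so the law of $R_D$ is $q_\pi$. Finally, (A.1) gives (2). ∎

## C Encoding two independent variables

Throughout this section, $D$ is a district whose core $C$ lies in no hyperedge. The construction combines two familiar cryptographic devices, one-time pads and random spot checks. It also uses perfect agreement between variables to locate the source of a random bit, as in Fritz (2012).

### C.1 Locating the obstruction

**Lemma A4.** *There are hyperedges $h_1,h_2$, a vertex $c\in h_1\cap h_2$, and nonempty sets $A_i\subseteq C\cap h_i$, such that no hyperedge contains $A_1\cup A_2$.*

*Proof.* First suppose that $C$ contains two nonadjacent vertices. Choose such a pair $a,b$ at the smallest distance in $D$, and let $a=w_0,w_1,\dots,w_n=b$ be a shortest path. A hyperedge containing $w_1$ and $w_2$ cannot contain $a$. Hence $a\rightsquigarrow w_1$ and $w_1\in C$. If $n\ge3$, the pair $w_1,b$ contradicts our choice. So $n=2$, and we take $A_1=\{a\}$, $A_2=\{b\}$ and $c=w_1$.

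Otherwise, all vertices of $C$ are pairwise adjacent. Take a minimal subset $M\subseteq C$ that lies in no hyperedge. It contains three distinct vertices $a,b,c$. By minimality, $A_1=M\setminus\{a\}$ and $A_2=M\setminus\{b\}$ each lie in a hyperedge, and both contain $c$. ∎

### C.2 The encoding lemma

Fix finite sets $\mathcal A_1,\mathcal A_2,\mathcal B$, a map $\psi:\mathcal A_1\times\mathcal A_2\to\mathcal B$, and a rational distribution $\nu$ on $\mathcal B$. Let $\mathcal F$ be the set of pairs of distributions $\alpha=(\alpha_1,\alpha_2)$ such that $\psi(X_1,X_2)\sim\nu$ when $X_1\sim\alpha_1$ and $X_2\sim\alpha_2$ are independent. Assume that $\mathcal F$ is nonempty.

**Lemma A5.** *There are state spaces, distributions $P_\varepsilon$ for $0\le\varepsilon<1$, a query $\delta$ that is nonnegative on $\mathcal Q$, and a vector of queries $\Lambda$, with the following properties. All these queries involve only $R_D$.*

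*(1) The entries of $P_\varepsilon$ are polynomials in $\varepsilon$ over $\mathbb Q$, and they are positive for $\varepsilon>0$.*

*(2) For each $\alpha\in\mathcal F$, there are laws $q^\alpha_\varepsilon\in\mathcal Q(P_\varepsilon)$, continuous in $\varepsilon$, such that $\delta(q^\alpha_0)=0$ and $\Lambda(q^\alpha_0)=\alpha$.*

*(3) If $q\in\mathcal Q(P_0)$ and $\delta(q)=0$, then $\Lambda(q)\in\mathcal F$.*

*Proof.* Regard $\mathcal A_1$ and $\mathcal A_2$ as subsets of a cyclic group $\mathbb Z_m$. Take $h_1,h_2,c,A_1,A_2$ from Lemma A4.

For each pair $(i,v)$ with $v\in A_i$, choose a *chain*
$$
v_0\rightsquigarrow v_1\rightsquigarrow\dots\rightsquigarrow v_n=v,\qquad n\ge0,
$$
in which $v_0$ has a parent. Such a chain exists by the definition of the core. For $l=1,\dots,n$, choose hyperedges
$$
g_l\in\mathcal H(v_{l-1})\cap\mathcal H(v_l),\qquad g'_l\in\mathcal H(v_l)\setminus\mathcal H(v_{l-1}).
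$$
We suppress the index of the chain. Different chains and steps always use separate coordinates and separate randomness, even when they share vertices or hyperedges.

**Step 1: State spaces.** Each $\mathcal X_v$ is the product of the coordinates assigned to $v$ in the following list.

- Every vertex of the diagram has a spare binary coordinate.
- The vertex $c$ has a *report* coordinate in $\mathcal B$.
- For each chain, $v_0$ has a *vault* coordinate in $\mathbb Z_m$.
- For each step $l$, the vertex $v_l$ has a *message* coordinate in $\mathbb Z_m$.
- For each step $l$, every member of $g'_l$ has a binary coordinate, its copy of the *test bit* of that step.

All coordinates other than vaults are called *public*. For each chain, fix two distinct values $z,z'$ of the parents of $v_0$.

**Step 2: The intended models.** Given $\alpha\in\mathcal F$, make the following draws independently.

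- Store $X_i\sim\alpha_i$ in $U_{h_i}$, for $i=1,2$.
- For each step of each chain, store a uniform key $K_l\in\mathbb Z_m$ in $U_{g_l}$ and a fair bit $\tau_l$ in $U_{g'_l}$.
- For each chain, store a uniform mask $K_0\in\mathbb Z_m$ in a hidden variable of $v_0$.
- Give each vertex a fair coin for its spare coordinate.

For the chain of $(i,v)$, put $K_{n+1}=X_i$. Then $v_l$ has access to $K_l$ and $K_{l+1}$ for $0\le l\le n$, and to $\tau_l$ for $l\ge1$.

The public coordinates ignore the parents. The report is $\psi(X_1,X_2)$, every copy of the $l$th test bit is $\tau_l$, and the $l$th message is
$$
W_l=K_l+\tau_lK_{l+1}.
$$
The vault equals $K_0+K_1$ if the parents of $v_0$ take the value $z$, and equals $K_0$ otherwise.

Finally, independently at each vertex and with probability $\varepsilon$, replace the whole response type by a constant function with a uniformly random value. Let $q_\varepsilon^\alpha$ be the resulting law of $R$. It belongs to $\mathcal Q$ and is continuous in $\varepsilon$.

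**Step 3: The observed law does not depend on $\alpha$.** First let $\varepsilon=0$. Given $X_1,X_2$ and the test bits, the map from $(K_1,\dots,K_n)$ to $(W_1,\dots,W_n)$ is a triangular bijection for each chain. The messages are therefore conditionally independent and uniform.

Now condition on all draws except the masks. Each observed vault is its own mask plus a term determined by the masks at earlier vertices in the topological order. The map from masks to observed vaults is again a bijection, so the vaults are conditionally independent and uniform.

The observed law $P_0$ is thus as follows. The report has law $\nu$. The messages, vaults, spare coordinates and test bits are uniform. All of these are independent, except that copies of the same test bit agree.

For $\varepsilon>0$, condition on the set of replaced vertices and on their values. The public coordinates at the other vertices are unchanged, and the argument for their vaults still applies. The observed law $P_\varepsilon$ is therefore obtained from $P_0$ by resampling each vertex uniformly with probability $\varepsilon$. It does not depend on $\alpha$, and it satisfies (1).

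**Step 4: The queries.** Let $\mathcal G$ be the set of values of $R_D$ that satisfy four requirements. The first two are:

- (G1) No public coordinate depends on the parents.
- (G2) All copies of each test bit agree.

Under these requirements, the report, the messages $W_l$ and the test bits $\tau_l$ are functions of $R_D$. For each chain, let $\widehat K_1$ be the value of the vault at $z$ minus its value at $z'$, and define
$$
\widehat K_{l+1}=W_l-\widehat K_l,\qquad l=1,\dots,n.
$$
The remaining requirements are:

- (G3) In each chain, if $\tau_1=\dots=\tau_{l-1}=1$ and $\tau_l=0$, then $W_l=\widehat K_l$.
- (G4) If all test bits of all chains equal one, then for each $i$ the chains indexed by $(i,v)$, $v\in A_i$, have a common final value $\widehat K_{n+1}=\widehat X_i\in\mathcal A_i$, and the report equals $\psi(\widehat X_1,\widehat X_2)$.

Let $N$ be the total number of test bits, and let $\mathcal E\subseteq\mathcal G$ be the set on which they all equal one. Define
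$$
\delta(q)=q(R_D\notin\mathcal G),\qquad \Lambda_{i,x}(q)=2^N\,q(R_D\in\mathcal E,\ \widehat X_i=x),\quad x\in\mathcal A_i .
$$

In the intended model with $\varepsilon=0$, we have $\widehat K_l=K_l$ whenever $\tau_1=\dots=\tau_{l-1}=1$. Hence (G1)–(G4) hold, with $\widehat X_i=X_i$ on $\mathcal E$. The test bits are independent of $(X_1,X_2)$, so $\Lambda(q_0^\alpha)=\alpha$. This proves (2).

**Step 5: Arbitrary models.** Let $q\in\mathcal Q(P_0)$ satisfy $\delta(q)=0$. By Lemma A1, we can realize $q$ on a finite product space $\Omega=\prod_h\Omega_h$ with a product measure that gives every point positive mass. Then (G1)–(G4) hold at every point of $\Omega$.

By (G1), the public coordinates in $D$ equal their observed values. The test bits are therefore independent and fair, and they are independent of the report, which has law $\nu$.

Call a product of subsets of the $\Omega_h$ a *box*. If a function on a box depends only on the coordinates in $I$, and also depends only on those in $J$, then it depends only on those in $I\cap J$. This follows by changing one coordinate at a time.

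By (G2), the bit $\tau_l$ depends only on the coordinates in $\bigcap_{w\in g'_l}\mathcal H(w)$. No other hyperedge contains $g_l'$, so $\tau_l$ is a function of the single coordinate $g'_l$. For a fixed chain, the sets
$$
E_l=\{\tau_1=\dots=\tau_l=1\},\qquad E'_l=\{\tau_1=\dots=\tau_{l-1}=1,\ \tau_l=0\}
$$
are thus nonempty boxes that differ only in their $g_l'$-factor. Put $E_0=\Omega$.

We claim that on $E_l$, the variable $\widehat K_{l+1}$ depends only on the coordinates in $\mathcal H(v_l)$. For $l=0$, this holds because $\widehat K_1$ is a function of $R_{v_0}$.

Assume the claim for $l-1$, and fix a value $u$ in the $g_l'$-factor of $E_l'$. For $\omega\in E_l$, let $\omega'\in E'_l$ be obtained by replacing the coordinate $g'_l$ with $u$. Both points lie in $E_{l-1}$, and $g_l'\notin\mathcal H(v_{l-1})$. The induction hypothesis and (G3) give
$$
\widehat K_l(\omega)=\widehat K_l(\omega')=W_l(\omega').
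$$
Consequently,
$$
\widehat K_{l+1}(\omega)=W_l(\omega)-W_l(\omega').
$$
Since $W_l$ is a function of $R_{v_l}$, the right side depends only on the coordinates of $\omega$ in $\mathcal H(v_l)$. This proves the claim.

Now consider the box $E=\{R_D\in\mathcal E\}$, which has probability $2^{-N}$. By the claim and (G4), for each $v\in A_i$ the restriction of $\widehat X_i$ to $E$ depends only on $\mathcal H(v)$. It therefore depends only on the hyperedges that contain all of $A_i$. By Lemma A4, these sets of hyperedges are disjoint for $i=1,2$.

Conditioning on a box preserves independence of the coordinates. Hence $\widehat X_1$ and $\widehat X_2$ are independent given $E$, and their conditional laws are $\Lambda(q)$. On $E$, the variable $\psi(\widehat X_1,\widehat X_2)$ equals the report, whose conditional law is $\nu$. Thus $\Lambda(q)\in\mathcal F$, which proves (3). ∎

## D Results without the core condition (Propositions 2 and 3)

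Property (3) of Lemma A5 concerns $P_0$, which may have zero cells. We transfer its consequences to positive distributions by limiting arguments.

### D.1 The convex hull is not a polytope

**Proof of Proposition 2(a).** Apply Lemma A5 with $\mathcal A_1=\mathcal A_2=\mathcal B=\{0,1\}$, $\psi(x_1,x_2)=x_1x_2$ and $\nu(1)=1/2$. Identifying $\alpha_i$ with $p_i=\alpha_i(1)$, we have
$$
\mathcal F=\{(p_1,p_2)\in[0,1]^2:p_1p_2=1/2\}.
$$
This is a strictly convex arc, so each of its points is an extreme point of its convex hull.

Suppose that $\operatorname{conv}\mathcal Q_D(P_\varepsilon)$ is a polytope for every rational $\varepsilon\in(0,1)$. The sets of extreme points form a semialgebraic family in $\varepsilon$. These polytopes therefore have at most $k$ vertices, for some fixed $k$.

Every vertex is the $R_D$-marginal of a law in $\mathcal Q(P_\varepsilon)$. Choose such laws $q^{(1)}_\varepsilon,\dots,q^{(k)}_\varepsilon$, with repetitions if needed. By compactness, along some sequence of rational $\varepsilon\to0$ they converge to laws $q^{(1)},\dots,q^{(k)}\in\mathcal Q(P_0)$.

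Fix $\alpha\in\mathcal F$. The $R_D$-marginal of $q_\varepsilon^\alpha$ is a mixture of those of the $q_\varepsilon^{(j)}$. Passing to a subsequence on which the weights converge, the marginal of $q_0^\alpha$ is a mixture of those of the $q^{(j)}$. Since $\delta\ge0$ and $\delta(q_0^\alpha)=0$, only laws with $\delta(q^{(j)})=0$ receive positive weight. Applying $\Lambda$ gives
$$
\mathcal F\subseteq\operatorname{conv}\{\Lambda(q^{(j)}):\delta(q^{(j)})=0\}.
$$
By Lemma A5(3), the right side is the convex hull of finitely many points of $\mathcal F$. This is impossible for a strictly convex arc. ∎

### D.2 A bound that is not expressible by radicals

Galois theory was used by Bajaj (1988) to exclude closed-form solutions of geometric optimization problems. Here we need the following consequence of Hilbert's irreducibility theorem.

**Lemma A6.** *Let $f:(0,1)\to\mathbb R$ be bounded and semialgebraic over $\mathbb Q$. If $f(t)$ is expressible by radicals for every rational $t$, then so is $\lim_{t\downarrow0}f(t)$.*

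*Proof.* The graph of $f$ lies in the zero set of a nonzero polynomial over $\mathbb Q$. For each irreducible factor $F$, the set $\{t:F(t,f(t))=0\}$ is semialgebraic, and these finitely many sets cover $(0,1)$. One of them contains an interval $(0,t_0)$. Fix the corresponding $F\in\mathbb Q[t,y]$. It has positive degree in $y$. Let $L$ be its splitting field over $\mathbb Q(t)$, with Galois group $\Gamma$.

By Hilbert's irreducibility theorem, the rationals $t$ for which $F(t,\cdot)$ is irreducible with Galois group isomorphic to $\Gamma$ are dense in $\mathbb R$ (Lang, 1983, Chapter 9). Choose one in $(0,t_0)$. The irreducible polynomial $F(t,\cdot)$ has the root $f(t)$ in a solvable Galois extension of $\mathbb Q$, and so it splits there. Hence $\Gamma$ is solvable.

Let $\mathcal O\subset L$ be a discrete valuation ring lying above the prime $(t)$ of $\mathbb Q[t]$, and let $\kappa$ be its residue field. The extension $\kappa/\mathbb Q$ is finite and Galois, and its group is a quotient of the decomposition subgroup of $\Gamma$ (Serre, 1979, Chapter I, §7). It is therefore solvable.

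Over $L$, write
$$
F=\gamma\prod_j(a_jy-b_j),
$$
where $a_j,b_j\in\mathcal O$ and at least one member of each pair is a unit. The product has nonzero reduction. So does $F$, because $t$ does not divide it. Hence $\gamma$ is a unit, and reducing the factorization shows that the nonzero polynomial $F(0,y)$ splits over $\kappa$. By continuity of $F$, the limit of $f$ is one of its roots. ∎

**Proof of Proposition 2(b).** The polynomial $\phi(u)=u^5-4u+2$ is irreducible by Eisenstein's criterion. Its signs at $-2,0,1,2$ alternate, and its derivative has two real zeros, so it has exactly three real roots. Its Galois group contains a 5-cycle and a transposition, and hence is $S_5$. No root of $\phi$ is expressible by radicals.

All roots satisfy $|u|<2$, since $|u|^5>4|u|+2$ when $|u|\ge2$. Let $\nu$ be the distribution on $\{0,\dots,5\}$ with generating polynomial
$$
G(z)=\frac{\phi(z+2)}{233}=\frac{z^5+10z^4+40z^3+80z^2+76z+26}{233}.
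$$
Take $\mathcal A_1=\{0,1\}$ and $\mathcal A_2=\{0,\dots,4\}$, and let $\psi$ be addition of integers. A pair $(\alpha_1,\alpha_2)$ lies in $\mathcal F$ exactly when its two generating polynomials multiply to $G$. Their degrees must then be one and four.

All roots of $G$ have negative real part, so all its monic real factors have positive coefficients. Thus $\mathcal F$ has one point for each real root $u$ of $\phi$, and at that point $\alpha_1(1)=1/(3-u)$. In particular,
$$
\xi=\max_{\alpha\in\mathcal F}\alpha_1(1)
$$
is not expressible by radicals.

Apply Lemma A5. For $\varepsilon,t\in(0,1)$, define
$$
\theta_t=\Lambda_{1,1}-\delta/t,\qquad 
b(\varepsilon,t)=\max_{q\in\mathcal Q(P_\varepsilon)}\theta_t(q),\qquad 
b(t)=\lim_{\varepsilon\downarrow0}b(\varepsilon,t).
$$
By Lemma A1, $b(\varepsilon,t)$ is semialgebraic over $\mathbb Q$. It is bounded for fixed $t$, so the limit exists, and $b(t)$ is also semialgebraic over $\mathbb Q$. Moreover,
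$$
\xi\ \le\ b(t)\ \le\ \max_{q\in\mathcal Q(P_0)}\theta_t(q)\ \le\ 2^N. \tag{A.2}
$$
The first inequality follows by evaluating $\theta_t$ at $q_\varepsilon^\alpha$ for a maximizing $\alpha$. The second holds because every limit point of maximizers, as $\varepsilon\to0$, lies in $\mathcal Q(P_0)$. The third follows from the definitions of $\Lambda$ and $\delta$.

Let $q_t$ attain the maximum in (A.2). Since $\theta_t(q_t)\ge\xi\ge0$, we have $\delta(q_t)\le2^Nt$. Every limit point $q$ of $q_t$ as $t\to0$ therefore has $\delta(q)=0$, and so $\Lambda_{1,1}(q)\le\xi$ by Lemma A5(3). As $b(t)\le\Lambda_{1,1}(q_t)$, it follows that $b(t)\to\xi$.

Suppose that $b(\varepsilon,t)$ were expressible by radicals for all rational $\varepsilon,t\in(0,1)$. Applying Lemma A6 in $\varepsilon$ would give the same for $b(t)$ at each rational $t$. Applying it in $t$ would then give the same for $\xi$, a contradiction.

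Hence there are rational $\varepsilon,t\in(0,1)$ for which $\mathcal U_{\theta_t}(P_\varepsilon)$ is not expressible by radicals. The distribution $P_\varepsilon$ is positive, rational and compatible, and $\theta_t$ is a query involving only $R_D$. ∎

### D.3 The characterization

**Proof of Proposition 3.** Assume (i). By Lemma A2 and Proposition 1, $\mathcal Q(P)$ is the image of $\prod_D\Pi_D(P)$ under the multilinear map
$$
(\pi_D)_D\longmapsto\bigotimes_Dq_{\pi_D}.
$$
Its convex hull is the convex hull of the images of the finitely many tuples of vertices. This proves (ii).

Write (2), together with the normalization of $\pi$, as $M_D\pi=p_D(P)$. The matrix $M_D$ is a fixed zero-one matrix. The entries of $p_D(P)$ are rational functions over $\mathbb Q$, defined at every positive $P$.

Each vertex of $\Pi_D(P)$ is supported on linearly independent columns of $M_D$. It therefore equals $T_Dp_D(P)$, where $T_D$ comes from a fixed finite list of rational matrices, one for each such set of columns. Hence $\mathcal U_\theta(P)$ equals one of the finitely many rational functions
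$$
\theta\Big(\bigotimes_Dq_{T_Dp_D(P)}\Big),
$$
with (1) extended linearly in $\pi$. This proves (iii), and (iii) implies (iv).

Finally, suppose that (i) fails at a district $D$. The set $\operatorname{conv}\mathcal Q_D(P)$ is a linear image of $\operatorname{conv}\mathcal Q(P)$, so Proposition 2(a) shows that (ii) fails. Proposition 2(b) shows that (iv) fails, and therefore (iii) fails as well. ∎
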